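# Critical Adsorption at Arbitrary Temperature, Surface Field and Surface Enhancement: A Uniform One-Loop Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the order-parameter profile of a semi-infinite system in the Ising universality class to first order in $\epsilon=4-d$. The calculation covers temperatures above, at and below $T_c$, and all non-negative values of the surface field and of the surface scaling field $\tilde c$. The result is one positive expression that contains the special, ordinary and normal transitions and the crossovers between them. It consists of explicit power laws and a correction given by one-dimensional integrals, which we prove to be bounded on the whole parameter space. This extends the critical profiles of Ciach and Ritschel to all temperatures. It also removes, without a cutoff, the breakdown they found between the special and ordinary transitions. At $T_c$ we obtain the ordinary–normal crossover in closed form, show that its exponentiated profile has a single maximum, and determine a universal amplitude ratio.

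*Keywords:* critical adsorption, surface critical phenomena, crossover scaling, renormalization group

## 1. Introduction

A wall that prefers one component of a near-critical mixture perturbs its composition over the bulk correlation length $\xi$ [1]. Optical experiments probe this order-parameter (OP) profile $m(z)$, and some have been designed so that the preference of the surface is weak [2]. Since they are performed by varying the temperature, their analysis requires the profile when $\xi$ and the length set by the surface field are both finite.

In field theory the surface is described by a field $h_1$ and by the deviation $\tilde c$ of the surface enhancement from its special value [3]. The special transition lies at $h_1=\tilde c=0$, the ordinary transition at $h_1=0$, $\tilde c=\infty$, and the normal transition at $h_1=\infty$.

One-loop profiles are known on certain lines of this parameter space. Their temperature dependence was studied at the ordinary transition by Gompper [4] and at the normal transition by Diehl and Smock [5,6]. At $T_c$, Brézin and Leibler [7] treated the special–normal crossover, and Ritschel and Czerner [8] found that a weak field at the ordinary transition makes $m(z)$ grow near the wall. The special–ordinary crossover was considered for zero-field surface thermodynamics by Goldschmidt and Jasnow [9]. Finite surface fields have also been treated exactly in $d=2$ [10] and, in films, by mean-field theory [11] and simulation [12].

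The closest work is that of Ciach and Ritschel [13], who calculated the one-loop crossover functions at $T_c$ and reported two difficulties. First, the profile for general $\tilde c$ becomes negative when $\tilde c$ is large, however small $\epsilon$ is. They suggested that a cutoff might solve this problem. Second, their extrapolations to $\epsilon=1$ have an unexpected inflection point at the ordinary transition and an overshoot at the special transition. To our knowledge, no one-loop profile has since been given that is valid throughout the special–ordinary crossover, or at general $h_1$ and $\tilde c$ away from $T_c$.

Here we derive such a profile, Eq. (4.14). Its expansion reproduces one-loop perturbation theory at every value of the parameters. Its first-order correction is bounded by a constant independent of $z$, the reduced temperature $\tau$, $\tilde c$ and $h_1$. We use the familiar ideas of parametric representation and matching [14]. A $z$-dependent amplitude factor was used earlier, at the normal transition, in Ref. [6].

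Section 2 recalls the scaling laws and explains the negative profiles. Section 3 contains the zero-loop theory. In Sec. 4 we calculate the one-loop term, prove the bound, and examine the scaling functions at $T_c$.

## 2. Background

### 2.1 Scaling Laws

The renormalization group gives [3]
$$m(z,\tau,\tilde c,h_1)=l^{-\beta/\nu}\,m(z/l,\ \tau l^{1/\nu},\ \tilde c\,l^{y_c},\ h_1l^{y_{sp}}),\tag{2.1}$$
with $y_c=\Phi/\nu$ and $y_{sp}=\Delta_1^{sp}/\nu$. For large $\tilde c$ only the combination ${\sf h}_1=h_1/\tilde c^{\,y}$ survives. Here $y=(y_{sp}-y_{ord})/y_c$ and $y_{ord}=\Delta_1^{ord}/\nu$.

Four power laws can occur for $z\ll\xi$:

- $z^{\kappa_{sp}}$ at the special transition, with $\kappa_{sp}=(\beta_1^{sp}-\beta)/\nu$;
- $z^{\kappa_{ord}}$ for field-induced order at the ordinary transition, with $\kappa_{ord}=y_{ord}-\beta/\nu$;
- $z^{1+\kappa_{ord}+\theta}$ for spontaneous order at the ordinary transition, with $\theta=\eta_\parallel^{ord}-2$;
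- $z^{-\beta/\nu}$ at the normal transition.

To first order [3],
$$\frac\beta\nu=1-\frac\epsilon2,\quad \frac1\nu=y_{sp}=2-\frac\epsilon3,\quad y_c=y_{ord}=1-\frac\epsilon3,\quad \kappa_{ord}=-\kappa_{sp}=\frac\epsilon6,\quad\theta=-\frac\epsilon3 .\tag{2.2}$$

### 2.2 Origin of the Negative Profiles

Let $\tau=0$, $l_c=\tilde c^{-1/y_c}$ and $l_{ord}={\sf h}_1^{-1/y_{ord}}$. For $l_c\ll z\ll l_{ord}$,
$$z^{\beta/\nu}m\propto (h_1z^{y_{sp}})\,(\tilde c\,z^{y_c})^{-y},\qquad y=1+\epsilon/3 .$$
Expanding in $\epsilon$ at fixed scaled variables produces the factor $1-\frac\epsilon3\ln(z/l_c)$. This changes sign once $l_{ord}/l_c$ is large enough. A uniform result must therefore exponentiate the logarithms of all ratios of lengths. To know that none has been missed, one has to bound what remains.

## 3. Zero-Loop Theory

### 3.1 Model

We use the Hamiltonian
$$\mathcal H=\int_{z>0}\Big[\tfrac12(\nabla\phi)^2+\tfrac12\tau_0\phi^2+\tfrac{u_0}{4!}\phi^4\Big]+\int_{z=0}\Big[\tfrac12c_0\phi^2-h_{1,0}\phi\Big]$$
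in dimensional regularization, and put $\alpha_0=(u_0/12)^{1/2}$. We expand $\alpha_0m$ about a solution of
$$f''=\bar\tau f+2f^3,\qquad f(0)=s,\qquad f'(0)=cs-h .\tag{3.1}$$
The parameters $\bar\tau,c,h$ will be related to the scaling fields in Sec. 4.2. Throughout, $s>0$, $c\ge0$ and $h\ge0$.

With $x=z+z_0$ the solutions are
$$\begin{aligned}\tau\ge0:&\quad\bar\tau=M^2,&&f=M/\sinh Mx,\quad w=M\coth Mx,&&\lambda=w,\\ \tau<0:&\quad\bar\tau=-2M^2,&&f=w=M\coth Mx\ \text{ or }\ M\tanh Mx,&&\lambda=w+M .\end{aligned}\tag{3.2}$$
The case $M=0$ and the constant solution $w=M$ are understood as limits. We write
$$t=w^2-M^2=-w',\qquad v=w(0),\qquad t_0=t(0),\qquad\Lambda=\lambda(0).$$
Then $h-cs=-f'(0)$ equals $sv$ for $\tau\ge0$ and $t_0$ for $\tau<0$.

### 3.2 Propagator

Fluctuations with parallel momentum $p$ are governed by $L+p^2$, where
$$L=-\partial_z^2+\xi^{-2}+6t .$$
Here $\xi^{-1}=M$ for $\tau\ge0$ and $\xi^{-1}=2M$ for $\tau<0$. Put $\omega=(p^2+\xi^{-2})^{1/2}$. The decaying solution is
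$$W=e^{-\omega z}P(\omega,w),\qquad P(\omega,w)=\omega^2+3\omega w+3w^2-M^2 .$$
Its surface data are
$$P_0=P(\omega,v),\qquad b=\frac{\omega+2v}{P_0},\qquad a=-\frac{W'(0)}{W(0)}=\omega+3t_0b .\tag{3.3}$$
At $p=0$ it is proportional to $\psi=f'/f'(0)$. We shall need $N=c-\psi'(0)$, which equals $c+v+s^2/v$ for $\tau\ge0$ and $c+2v$ for $\tau<0$.

A second solution is $e^{\omega z}P(-\omega,w)$. The Wronskian of the pair is $2\omega\Omega$, with $\Omega=(\omega^2-M^2)(\omega^2-4M^2)$. Since the propagator satisfies $\hat G(p;0,0)=1/(c+a)$, its diagonal is
$$\hat G(p;z,z)=G_*(z)+\Delta\,e^{-2\omega z}\frac{P^2}{P_0^2},\qquad\Delta=\frac1{c+a}-G_*(0),\tag{3.4}$$
$$G_*=\frac1{2\omega}-\frac{3t}{2\omega(\omega^2-M^2)}+\frac{9t^2-\chi\,e^{-2\omega x}P^2}{2\omega\Omega}.\tag{3.5}$$

The constant $\chi$ cancels in (3.4). We choose $\chi=1$ if $\tau\ge0$ or $v\ge2M$, and $\chi=0$ otherwise. For $\chi=1$, $G_*$ is the diagonal Green function on $x>0$ that is regular at $x=0$. As $t>0$ in this case,
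$$0<G_*\le1/(2\omega)\qquad(\chi=1).\tag{3.6}$$

## 4. The Order-Parameter Profile to One Loop

### 4.1 Solution of the One-Loop Equation

We set the renormalization momentum to one and write $\int_p=\int_0^\infty dp\,p^{2-\epsilon}$. The coupling $u$ is normalized by
$$\frac{u_0}2\int\frac{d^{d-1}p}{(2\pi)^{d-1}}=4u\Big(1+\frac{3u}\epsilon\Big)\int_p ,$$
so that $u^*=\epsilon/3$. Let
$$\alpha_0m=f+uf_1,\quad\tau_0=\bar\tau+u\,\delta\tau,\quad c_0=c+u\,\delta c,\quad\alpha_0h_{1,0}=h+u\,\delta h .$$
The equation of motion gives
$$Lf_1=-f\Big[\delta\tau+4\int_p\hat G(p;z,z)\Big],\qquad cf_1(0)-f_1'(0)=\delta h-s\,\delta c .\tag{4.1}$$
As usual, the boundary condition is imposed before the regularized $p$ integration.

Two bulk integrals occur:
$$\int_p\frac1\omega=-\frac1{2\xi^2}\Big(\frac1\epsilon+\ln2\xi-\frac12\Big),\qquad I=\int_p\frac1{\omega(\omega^2-M^2)}=\begin{cases}\frac1\epsilon+\ln\frac2M,&\tau>0,\\[1mm] \frac1\epsilon-\ln M-\frac\pi{2\sqrt3},&\tau<0.\end{cases}$$
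We take $\delta\tau=-2\int_p\omega^{-1}$ for $\tau\ge0$, and add $-6M^2I$ for $\tau<0$. This removes secular terms, so that $\xi$ is the true correlation length.

Equation (4.1) can be integrated in elementary terms because of the identity
$$L\big(e^{-2\omega z}Q\big)=-4f\,e^{-2\omega z}P^2,\tag{4.2}$$
where
$$Q=\begin{cases}f\,\big[6w^2+(5\omega+4M^2/\omega)\,w+\omega^2+2M^2\big],&\tau\ge0,\\[1mm] 6w^3+q_2w^2+q_1w+q_0,&\tau<0,\end{cases}\tag{4.3}$$
$$(q_2,q_1,q_0)=\frac{\omega^2+2M^2}{\omega(\omega^2-M^2)}\Big(5\omega^2-2M^2,\ \ \omega(\omega^2+5M^2),\ \ M^2(\omega^2+2M^2)\Big).$$
It is verified by comparing powers of $w$, using $w'=M^2-w^2$ and, for $\tau\ge0$, $f'=-wf$. In the same way,
$$\begin{aligned}\tau\ge0:&\quad Lf=4ft,&&L[f(w^2+M^2)]=-6ft^2,&&L(fw)=0,\\ \tau<0:&\quad L(xt)=4wt,&&L(wt)=-6wt^2,&&Lt=0,\qquad Lw=4w^3 .\end{aligned}$$
Hence $LY=f\,(G_*-1/2\omega)$ is solved by
$$8\omega\Omega\,Y=\begin{cases}e^{-2\omega x}Q+f\big[(7\omega-4M^2/\omega)w-6(w^2+M^2)-3(\omega^2-4M^2)\big],&\tau\ge0,\\[1mm] \chi\big[e^{-2\omega x}Q+(12\omega-q_2)t\big]-6wt-3p^2xt,&\tau<0 .\end{cases}\tag{4.4}$$
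The multiples of the zero mode are chosen so that $Y=o(x^{-2})$ as $x\to0$ when $\chi=1$. For $\tau>0$ the right-hand side vanishes at $\omega=M$ and $\omega=2M$, so $Y$ has no pole there.

The solution of (4.1) is now
$$f_1=g+K+B\psi,\qquad K(z)=\int_p\frac{\Delta\,Q}{P_0^2}\,e^{-2\omega z}.\tag{4.5}$$
Here $g=-4\int_pY$, with the additional term $\frac32I\,(w-xt)$ for $\tau<0$. For $z>0$ the integral $K$ converges at $\epsilon=0$. We write
$$g=f\Big[\frac3{2\epsilon}-\frac32\ln\lambda+n(z)\Big].\tag{4.6}$$
Above and below $T_c$, respectively,
$$\begin{aligned}n&=\frac32\ln\frac{2w}M-\frac12\int_0^\infty\!dp\,\frac{e^{-2\omega x}Q/f+(7\omega-4M^2/\omega)w-6(w^2+M^2)}{\omega(\omega^2-4M^2)},\\ n&=\frac32\ln\frac\lambda M-\frac{\sqrt3\,\pi}4+\frac{\pi\,t}{2\sqrt3\,M^2}-\frac\chi{2w}\int_0^\infty\!dp\,\frac{e^{-2\omega x}Q+(12\omega-q_2)t}{\omega(\omega^2-M^2)} .\end{aligned}\tag{4.7}$$
At $T_c$ one has $g/f=-\frac12(2x)^\epsilon[\Gamma(-\epsilon)+10\,\Gamma(-1-\epsilon)+24\,\Gamma(-2-\epsilon)]$. Thus $n=\frac32(C_E+\ln2)-4$ there, where $C_E$ is Euler's constant.

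The constant $B=f_1(0)-g(0)-K(0)$ follows from Green's identity,
$$Nf_1(0)=\delta h-s\,\delta c+\int_0^\infty\psi\,Lf_1\,dz .$$
To evaluate the integral, write $\hat G(p;z,z)=UW$, where $U$ is the solution with $U'(0)=cU(0)$. The derivative of $(\omega^2+6t)UW-U'W'$ is $6t'UW=12ff'\hat G$. Therefore
$$12\int_0^\infty ff'\Big(\hat G-\frac1{2\omega}\Big)dz=\omega-\frac{\omega^2+6t_0+ca}{c+a}+\frac{3t_0}\omega=3t_0T,$$
where
$$T=\frac{1-\omega b}\omega+\frac{3t_0b^2-2(1-\omega b)}{c+a}.\tag{4.8}$$
It follows that
$$Nf_1(0)=\delta h-s\,\delta c+\frac sv\int_pT+\{3M^2I\}_- ,\tag{4.9}$$
where $\{\cdots\}_-$ marks a term present only for $\tau<0$.

### 4.2 Renormalization and Choice of Parameters

At this order the three quantities $\tau_0$, $c_0$ and $\alpha_0h_{1,0}$ are renormalized by the same factor $1+u/\epsilon$. The cancellation of poles below confirms this. We fix the finite parts by
$$\delta c=c\,[1/\epsilon-\ln(c+\Lambda)],\qquad\delta h=h\,[1/\epsilon-\ln v].$$
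Up to constant metric factors, these choices and that of $\delta\tau$ are the first-order expansions of
$$\begin{gathered}\tilde c=c\,(c+\Lambda)^{y_c-1},\qquad h_1=h\,\Lambda^{y_{ord}-1}(c+\Lambda)^{y_{sp}-y_{ord}-1}(v/\Lambda)^{\theta},\\ \tau=M^{1/\nu}\quad\text{or}\quad\tau=-2\,e^{\epsilon(3-\sqrt3\pi-2\ln2)/6}\,M^{1/\nu}.\end{gathered}\tag{4.10}$$
We take (4.10) as the definition of $(M,c,s)$ in terms of the scaling fields.

The definition is unambiguous if $0<y_c\le1$, $y_{ord}>0$, $y_{sp}>1$ and $-1<\theta\le0$. At fixed $M$ and $\tilde c$, the first equation determines $c$ as a non-decreasing function of $\Lambda$, with $0\le d\ln(c+\Lambda)/d\ln\Lambda\le1$. Moreover $d\ln h/d\ln s\ge1$. The logarithmic derivatives of $\Lambda$ and $v/\Lambda$ with respect to $s$ are non-negative and sum to at most one. Hence
$$d\ln h_1/d\ln s\ge\min(y_{ord},\,y_{sp}-1,\,1+\theta)>0 .$$

To extract the poles of $B$ we define
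$$\begin{aligned}j(p)&=\frac1{p+c+\Lambda}-\frac1{2(p+\Lambda)},\\ C_1&=\int_0^\infty\!dp\,\Big[p^2T+v+\frac{M^2}{p+\Lambda}-\frac{3v^2-M^2+2cv}{p+c+\Lambda}\Big],\\ C_2&=\int_0^\infty\!dp\,\Big[\frac{p^2\Delta\,Q|_{z=0}}{P_0^2}-s\,j(p)\Big].\end{aligned}\tag{4.11}$$
Both integrals converge, by (4.17) below. With $E=1/\epsilon-\ln\Lambda$ and $J=\ln(1+c/\Lambda)$ we have
$$\begin{aligned}\int_pT&=C_1+(3v^2-2M^2+2cv)E-(3v^2-M^2+2cv)J,\\ K(0)+g(0)&=C_2+s\,[\,2E-J+n(0)\,],\\ \delta h-s\,\delta c&=-f'(0)E+csJ+h\ln(\Lambda/v).\end{aligned}\tag{4.12}$$
When these are combined with (4.9), all terms containing $E$ cancel, and
$$B=\frac1N\Big[\frac svC_1+f'(0)J+h\ln\frac\Lambda v+\Big\{3M^2\Big(\ln\frac\Lambda M-\frac\pi{2\sqrt3}\Big)\Big\}_-\Big]-C_2-s\,n(0).\tag{4.13}$$
The remaining pole, in (4.6), cancels against $\alpha_0\propto1+3u/2\epsilon$.

We now set $u=u^*$ and $\sigma(r)=r/(1+r)$. Our main result is
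$$\boxed{\;m(z)=A\,f\,\lambda^{\beta/\nu-1}\,\sigma(\Lambda z)^{\kappa_{ord}}\,\sigma\big((c+\Lambda)z\big)^{\kappa_{sp}-\kappa_{ord}}\left[\frac{\sigma(\Lambda z)}{\sigma(\Lambda^2z/v)}\right]^{\theta}e^{\,\epsilon R/3+O(\epsilon^2)}\;}\tag{4.14}$$
Here $A$ is a nonuniversal constant, and
$$R=n+\frac{K+B\psi}f-S-\ln\frac{\sigma(\Lambda^2z/v)}{\sigma(\Lambda z)},\qquad S=\tfrac12\ln\sigma(\Lambda z)-\ln\sigma\big((c+\Lambda)z\big).\tag{4.15}$$
The square bracket in (4.14) equals one for $\tau\ge0$.

By (2.2), the expansion of (4.14) reproduces $f+uf_1$. Since $R$ is dimensionless, (4.10) and (4.14) obey the scaling law (2.1) exactly. What makes this representation useful is that there is a numerical constant $C$ with
$$|R|\le C\qquad\text{for all } z>0,\ \tau,\ \tilde c\ge0,\ h_1\ge0 ,\tag{4.16}$$
apart from the trivial case $h_1=0$, $\tau\ge0$, in which $m\equiv0$.

### 4.3 Proof of the Uniform Bound

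In this subsection all constants implied by $O(\cdot)$ are independent of $z$ and of the parameters.

**(i) The function $n$.** For $\chi=0$ we have $w\le2M$, and (4.7) is plainly bounded. For $\chi=1$, $n$ is a continuous function of $Mx$ with a finite limit at infinity. It remains to consider $x=1$ and $M\to0$.

The homogeneous solutions of $L$ either behave as $x^{-2}$ at the origin or grow exponentially. Hence $Y$ is the positive Green function of $L$ on $x>0$ applied to $f(G_*-1/2\omega)$. By (3.6),
$$|Y|\le\frac{L^{-1}f}{2\omega},\qquad L^{-1}f=\frac{f\,(xw-1)}{2M^2}\ \ (\tau>0),\qquad L^{-1}f=\frac{w-xt}{4M^2}\ \ (\tau<0).$$
Both expressions for $L^{-1}f$ tend to $x/6$. So the range $p\le1$ contributes $O(1)$ to $g$.

For $p\ge1$, (4.4) shows that $-4p^2Y$ equals $3f/2p$ above $T_c$ and $3xt/2p$ below, up to $O(p^{-2})$. This gives the pole in (4.6) and a bounded remainder. Below $T_c$ the term $\frac32I(w-xt)$ completes the pole and adds $O(M^2\ln M)$. Thus $n=O(1)$.

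**(ii) The momentum integrals.** From now on we use units in which $\Lambda=1$. Then $M,w,|t_0|\le1$ and $P_0\ge3$.

For $p\le2$ the quantities $p^2T$ and $p^2\Delta$ are bounded, for the following reasons.

- If $t_0\ge0$, then $a\ge\omega\ge p$, so $p^2/(c+a)$ is bounded.
- If $t_0<0$, then $\omega\ge1$ and $aP_0=\omega p^2+3v(\omega^2-2M^2)+6v^2\omega+6v^3\ge\omega p^2$, with the same conclusion.
- The quantity $p^2G_*(0)$ is bounded by (3.6) when $\chi=1$. When $\chi=0$ it is bounded by (3.5), since $M\ge1/3$.

For $p\ge2$ we have $\omega,a=p+O(1/p)$ and $1-\omega b=v/\omega-M^2/\omega^2+O(p^{-3})$. Also $G_*(0)=1/2p+O(p^{-3})$, because $z_0\ge1$ when $\chi=1$. Therefore
$$p^2T=v-\frac{M^2}p+\frac{3v^2-M^2-2vp}{p+c}+O(p^{-2}),\qquad\frac{p^2\Delta}{P_0^2}=\frac{j(p)}{p^2}+O(p^{-4}).\tag{4.17}$$
The integrand of $C_1$ is thus $O\big(p^{-2}+c/(p+c)^2\big)$, and $C_1=O(1)$.

Put $q_0=0$ for $\tau\ge0$. In all cases $Q=f\,[\omega^2+O(1+p)]+q_0$, and below $T_c$ one has $\omega q_0=M^2[\omega^2+O(1)]$. Let $K_0$ be the part of $K$ that comes from $q_0$. We use two elementary estimates,
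$$e^{-2\omega z}-e^{-2pz}=O\big((1+p)^{-2}\big),\qquad\int_0^\infty\frac{e^{-2pz}\,dp}{p+r}=-\ln\sigma(rz)+O(1).$$
They give
$$K=f\,[S+O(1)]+K_0,\qquad K_0=O(M^2),\qquad C_2=K_0(0)+O(s),\tag{4.18}$$
and, for $\tau<0$,
$$K_0'(z)=-2M^2\,[S(z)+O(1)].\tag{4.19}$$

**(iii) The case $\tau\ge0$, or $\tau<0$ with $v\ge M/2$.** Here $v\ge1/3$, $N\ge c+2/3$ and $w\ge M/2$. Every term of (4.13) is $O(s)$. Moreover $0<\psi/f\le1/s$ and $K_0/f=O(1)$. The last term of $R$ lies between $-\ln3$ and $0$. Equation (4.18) therefore gives $R=O(1)$.

**(iv) The case $\tau<0$ with $v<M/2$.** Now $M>2/3$. The condition $h=cv-(M^2-v^2)\ge0$ implies $1/c\le3v\le1$ and $h/c\le v$. Equations (4.13) and (4.18) yield
$$B+K_0(0)=\frac{(M^2-v^2)\ln c-h\ln v}c+O(v).\tag{4.20}$$
In particular $B=O(1)$. For $z\ge1$, $w$ is bounded away from zero, and each term of $R$ is bounded separately.

For $z\le1$ we have $\psi=1+O(z)$ and $w=v+M^2z+O(zw^2)$, and $w$ is comparable to $v+z$. Since $|zS'|\le1$, integration of (4.19) gives $K_0(z)-K_0(0)=-2M^2zS+O(z)$. Thus
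$$K+B\psi-wS=-2M^2zS+\frac{(M^2-v^2)\ln c-h\ln v}c+O(w),$$
where $S=\ln(z+1/c)-\frac12\ln z+O(1)$.

If $0\le r\le r'=O(w)$, then $r\ln r'=r\ln w+O(w)$. We apply this with $r'=z$, $z+1/c$, $1/c$ and $v$. The right-hand side becomes
$$-\Big[M^2z+\frac{M^2-v^2+h}c\Big]\ln w+O(w)=-w\ln w+O(w).$$
On the other hand, $\ln[\sigma(z/v)/\sigma(z)]=-\ln w+O(1)$. The two logarithms cancel in (4.15), which completes the proof of (4.16).

### 4.4 Ordinary and Normal Limits

Let $c\to\infty$ at fixed $M$, $s$ and $z$. Then (4.10) gives
$${\sf h}_1=h_1/\tilde c^{\,y}\to s\,\Lambda^{y_{ord}-1}(v/\Lambda)^\theta .$$
The estimates in (ii) allow the limit to be taken inside $K$ and $C_2$. There $\Delta\to-G_*(0)$ and $j\to-1/[2(p+\Lambda)]$, and
$$B\to s\ln(\Lambda/v)-C_2-s\,n(0).$$

Alternatively, one may put $c=\infty$ before removing the regularization. Then $f_1(0)=s(1/\epsilon-\ln v)$ and $K(0)=C_2-sE/2$, and the same $B$ results. The two limits therefore commute. Although the ultraviolet poles at the special and ordinary transitions differ, no cutoff is needed to connect them.

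For $c=\infty$ and $\tau>0$, (4.14) and (4.16) show that the adsorption $\int_0^\infty m\,dz$ lies, at this order, between two constant multiples of $M^{\beta/\nu-1}s/v$. The profile thus describes the whole crossover from ${\sf h}_1\tau^{\beta-\nu-\Delta_1^{ord}}$ in weak fields to $\tau^{\beta-\nu}$ in strong fields.

At the normal transition, $z_0\to0$, only $n$ survives in $R$. Write $m=m_b(-|\tau|)\,\mathcal P_\pm(z/\xi)$, where $m_b$ is the bulk OP. For the amplitudes in $\mathcal P_\pm(r\to0)\simeq c_\pm r^{-\beta/\nu}$ we find
$$c_+=\sqrt2\,\Big[1+\frac\epsilon{12}(6C_E+2\ln2-13)\Big],\qquad c_-=2+\frac\epsilon6\big(6C_E-16+\sqrt3\,\pi\big).$$
For large $r$, (4.7) gives $\mathcal P_--1\simeq[2-\frac{\pi\epsilon}6(4-1/\sqrt3)]\,e^{-r}$. These three results agree with Eqs. (10), (11) and (13) of Ref. [6].

For $\tau>0$, $M=1$ and $x\to\infty$, the integrand in (4.7) reduces to $\omega^{-2}+6/[\omega(\omega+2)]$. Hence
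$$\mathcal P_+\simeq2\sqrt2\,\Big\{1+\epsilon\Big[\frac14+\frac{\ln2}6-\frac\pi{12}-\frac{\ln(2+\sqrt3)}{\sqrt3}\Big]\Big\}e^{-r}.$$
The last two terms in the bracket differ from those printed in Eq. (12) of the preprint version of Ref. [6].

### 4.5 Scaling Functions at the Critical Temperature

For $M=0$ we have $s=v=\Lambda=1/z_0$. Let
$$\zeta=z/z_0,\qquad X=1/(1+\zeta),\qquad k=pz_0,\qquad\hat c=cz_0 .$$
In these units $P_0=k^2+3k+3$ and
$$(\hat c+a)P_0=D(k)=D_0(k)+\hat c\,P_0,\qquad D_0=k^3+3k^2+6k+6 .$$
The identity $P_0(-k)D(k)-P_0(k)D(-k)=2k^5$ brings $F=K/f$ to the form
$$F(\zeta)=\frac12\int_0^\infty\frac{dk}k\Big[1-e^{2k}\frac{D(-k)}{D(k)}\Big]\varphi(k/X),\qquad\varphi(r)=e^{-2r}\Big(1+\frac5r+\frac6{r^2}\Big).\tag{4.21}$$
The kernel $\varphi$ already appears in Ref. [13].

The term $B\psi$ only shifts $z_0$ to the extrapolation length $\ell=z_0\exp(-\epsilon Bz_0/3)$, and $Bz_0$ is bounded by (iii). To first order, (4.14) is therefore equivalent to
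$$m=A_c\,(z+\ell)^{-\beta/\nu}\exp\Big[\frac\epsilon3F(z/\ell)\Big].\tag{4.22}$$

The derivative of $F$ is much simpler than $F$ itself. Direct differentiation gives
$$\frac d{dk}\Big[e^{2k}\frac{D(-k)}{D(k)}\Big]=2e^{2k}\,\frac{k^4\,[(\hat c+2)(\hat c-3)-k^2]}{D(k)^2},$$
and one integration by parts yields
$$F'(\zeta)=X\int_0^\infty dk\,e^{-2k\zeta}\,\frac{k^2(k+2X)(k+3X)\,[(\hat c+2)(\hat c-3)-k^2]}{D(k)^2}.\tag{4.23}$$

The fraction in (4.23) has modulus at most one. Indeed, the square bracket lies between $-(k^2+6+\hat c)$ and $\hat c^{\,2}$. With $\Pi=k^2(k+2)(k+3)$, comparison of coefficients shows that
$$\Pi\le P_0^2,\qquad(k^2+6)\,\Pi\le D_0^2,\qquad\Pi\le2P_0D_0 .$$
Thus $|\zeta F'|\le X/2$. For (4.22), with $\zeta$ now standing for $z/\ell$, this means
$$\Big(1-\frac{2\epsilon}3\Big)X\le\frac{d\ln(z^{\beta/\nu}m)}{d\ln z}\le\Big(1-\frac\epsilon3\Big)X .\tag{4.24}$$
The scaling function $z^{\beta/\nu}m$ obtained from (4.22) is therefore positive and strictly increasing for every $\tilde c\ge0$, even at $\epsilon=1$. It has none of the overshoot, minima or negative values seen in Fig. 6 of Ref. [13].

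At the ordinary transition, $D(-k)/D(k)=1-6k/P_0$. We regularize the two terms of (4.21) separately and decompose them into partial fractions. The pole at $k=0$ gives Gamma functions, and the zeros of $P_0$ give exponential integrals. With $\varrho=(3+i\sqrt3)/2$,
$$F_{ord}=\frac32\ln(1-X)+X+3X^2-2\sqrt3\;{\rm Im}\Big[\Big(1-\frac{5X}\varrho+\frac{6X^2}{\varrho^2}\Big)e^{2\varrho\zeta}E_1(2\varrho\zeta)\Big].\tag{4.25}$$
For large $\zeta$, both (4.23) and (4.25) give $F_{ord}\simeq-\frac{11}{120}\zeta^{-5}$.

The limit $\zeta\to0$ relates the amplitude $A_0$ of the near-wall law $m\simeq A_0z^{\kappa_{ord}}$ to the behavior far from the wall. The universal ratio is
$$\frac{A_0\,\ell^{\,y_{ord}}}{A_c}=1+\frac\epsilon3\Big[4-C_E-\frac12\ln12-\frac\pi{2\sqrt3}\Big]+O(\epsilon^2)\simeq1+0.424\,\epsilon .\tag{4.26}$$

Finally we determine the shape of the profile. Let $\eta=k^4/P_0^2$ and $\Theta=1+\frac12\partial_k$. Multiplying a Laplace integral in (4.23) by $1+\zeta$ amounts to applying $\Theta$ to its integrand. Hence
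$$\zeta F_{ord}'=\frac{X^3}2\int_0^\infty e^{-2k\zeta}\,V'(k)\,dk,$$
where
$$V=\Theta^2\eta+5\,\Theta\frac\eta k+\frac{6\eta}{k^2}=\frac{k^2\,(2k^6+22k^5+109k^4+312k^3+552k^2+594k+297)}{2P_0^4}.$$
The ratios of the coefficients of $k^0,\dots,k^8$ in the numerator and denominator are
$$0,\ 0,\ \tfrac14,\ \tfrac{11}{24},\ \tfrac{92}{153},\ \tfrac{13}{18},\ \tfrac{109}{132},\ \tfrac{11}{12},\ 1 .$$
This sequence is non-decreasing and the denominator has positive coefficients, so $V'>0$. Consequently $\zeta F_{ord}'$ decreases from $1/2$ to $0$.

The local exponent of (4.22),
$$\frac{d\ln m}{d\ln z}=-\frac\beta\nu(1-X)+\frac\epsilon3\,\zeta F_{ord}',$$
therefore decreases strictly from $\kappa_{ord}$ to $-\beta/\nu$. The profile has exactly one maximum, and its double-logarithmic plot has no inflection point. The same argument applies if $\epsilon/3$ is replaced by $2\kappa_{ord}$ and three-dimensional exponents are inserted.

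## 5. Summary and Outlook

Equations (4.10) and (4.14) give the one-loop OP profile of the semi-infinite Ising universality class as a function of all three scaling fields. The previously known profiles at $T_c$ and at the surface fixed points are limiting cases. The bound (4.16) shows that every large first-order logarithm has been absorbed into a power law with the appropriate exponent. In particular, the special–ordinary crossover left open in Ref. [13] is described within dimensional regularization.

The bound concerns the coefficient of first order; we have not estimated higher orders. Likewise, the monotonicity and concavity properties of Sec. 4.5 are proved for the exponentiated one-loop expression (4.22), and setting $\epsilon=1$ remains an extrapolation. The exponents in (4.10) and (4.14) may be given their three-dimensional values, so that the limiting power laws are correct. This is the form we suggest for comparison with weak-field adsorption experiments. Negative $\tilde c$, and surface fields opposed to the bulk order, where wetting occurs, have not been treated.
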